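\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newenvironment{pf}{\par\noindent{\bf Proof}: }{\qed\par\medskip}

\begin{document}

\title{\bf A short proof of the Alexandrov Theorem for $H_r$-hypersurfaces in $\hyp^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{Keywords: $r$-mean curvature, Alexandrov Theorem, rotational hypersurfaces, maximum principle.}}

\begin{abstract}
We give a short proof of a theorem of Elbert and Sa Earp: a compact connected embedded hypersurface of $\hyp^n\times\R$ with constant $r$-mean curvature $H_r>0$ is a strictly convex rotational sphere. This sphere is unique up to translations, and it exists exactly when $H_r>\frac{n-r}{n}$. The proof treats all $1\le r\le n$ together and uses no barriers. The only result it takes from elliptic theory is Hopf's maximum principle for linear operators.
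\end{abstract}

\section*{Introduction}

An $H_r$-hypersurface is a hypersurface on which $H_r$, the average of the products of $r$ principal curvatures, is constant. By theorems of A. D. Alexandrov \cite{A} for $r=1$, and of N. J. Korevaar \cite{K} and S. Montiel and A. Ros \cite{M-R} in general, the compact embedded ones in Euclidean and hyperbolic space are round spheres. M. F. Elbert and R. Sa Earp \cite[Theorem 6.6]{E-SE} proved the corresponding result in $\hyp^n\times\R$: a compact connected embedded $H_r$-hypersurface with $H_r>0$ is a translate of a rotational sphere $\Q_r$, and so $H_r>\frac{n-r}{n}$. The case $r=1$ goes back to W.-T. Hsiang and W.-Y. Hsiang \cite{H-H}. We give a simpler proof of the general result (Theorem \ref{alexandrov}), including the existence, uniqueness and strict convexity of $\Q_r$ (Theorem \ref{rotational}).

\medskip

The proof in \cite{E-SE} begins by constructing the rotational examples. This takes an asymptotic analysis, a computation for convexity, an estimate of an improper integral and a gluing along the equator. A family of these examples then serves as barriers to produce a strictly convex point, so that results of \cite{C-R} and \cite{F-S} give a maximum principle. Planes are moved vertically and then horizontally, and a symmetry criterion from \cite{N-SE-T} is applied in each slice.

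The later work that we know widens the setting. Rotational $H_r$-hypersurfaces are classified in \cite{L-M-S} and \cite{N-P-R}, again by gluing graphs. Uniqueness theorems for immersed hypersurfaces are proved in \cite{L-M-S} and \cite{L-R-S} under strict convexity, and in \cite{A-B} by means of an immersed filling.

\medskip

Our proof also rests on Alexandrov's idea of reflection, but most of the steps above disappear.

\begin{itemize}
\item[i)] We rescale the first integral of \cite{E-SE} to the interval $[0,1]$, where its integrand is monotone in the radius. This gives strict convexity, smoothness on the axis and the critical value $\frac{n-r}{n}$ together (Lemma \ref{phi}). With the tangent angle as parameter, one formula describes the whole generating curve, and there is no improper integral and no gluing.
\item[ii)] Ellipticity follows from Rolle's theorem and from the fact that $H_r$ is affine in each principal curvature (Lemma \ref{cone}). The lowest point of the hypersurface takes the place of the barriers.
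\item[iii)] One reflection argument suffices, with a vertical mirror defined by a single supremum (Proposition \ref{mirror}). The center of mass then gives the axis. The same supremum shows that the hypersurface meets the axis, so the other rotational solutions need not be examined.
\end{itemize}

Several of these ideas are borrowed. The statement of Lemma \ref{cone} belongs to the theory of L. G\aa rding \cite{G}, and its use to spread ellipticity over a connected hypersurface is in \cite{K} and \cite{C-R}. Maximizing midpoints of chords is a variant of the Alexandrov function of Korevaar, Kusner and Solomon \cite{K-K-S}. The center of mass is a classical device; see \cite{C-V} for hyperbolic space. The function $\varphi$ of Section 2 is the $\varrho$-function of \cite{L-M-S}, although we have not seen formula (\ref{defphi}) for it elsewhere.

\section{Preliminaries}

Let $n\ge2$ and $1\le r\le n$. Hypersurfaces are of class $C^2$ and have no boundary. Given a unit normal $N$, let $k=(k_1,\dots,k_n)$ list the eigenvalues of $A=-\bar\nabla N$ in increasing order. Then $k$ is continuous along the hypersurface, and
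$$
\binom nr H_r=S_r(k)=\sum_{i_1<\dots<i_r}k_{i_1}\cdots k_{i_r}.
$$
{\it Strictly convex} means that all the $k_i$ are positive.

We use the hyperboloid model $\hyp^n=\{x\in\R^{n+1}\mid x_0^2-x_1^2-\dots-x_n^2=1,\ x_0>0\}$, with origin $o=(1,0,\dots,0)$, and we write $t$ for the height in $\hyp^n\times\R$. The group $O(n)$ acts on $(x_1,\dots,x_n)$ and fixes the {\it axis} $\{o\}\times\R$. A hypersurface is {\it rotational} if it is invariant under $O(n)$. Define $s$ and $y$ by
$$
(x_0,x_1)=\sqrt{1+x_2^2+\dots+x_n^2}\;(\cosh s,\sinh s),\qquad y=(x_2,\dots,x_n,t).
$$
The coordinates $(s,y)$ identify $\hyp^n\times\R$ with $\R\times\R^n$. For each $\lambda\in\R$, the reflection $(s,y)\mapsto(2\lambda-s,y)$ is an isometry, since it comes from a linear Lorentz transformation of the $(x_0,x_1)$-plane.

\medskip

We quote the following form of Hopf's theorems. It is \cite[Lemma 3.4 and Theorem 3.5]{G-T}, applied to $-w$ with $c$ replaced by $\min(c,0)$.

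\begin{center}{\bf Maximum Principle}\end{center}

{\it Let $B^+=\{\xi\in\R^n\mid |\xi|<\varepsilon,\ \xi_1>0\}$. Let $w\in C^2(\overline{B^+})$ be a nonnegative solution of a uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i+cw=0$ with bounded coefficients. If $w(0)=0$ and $Dw(0)=0$, then $w\equiv0$.}

\medskip

Let $\Gamma$ be the connected component of $\{k\in\R^n\mid S_r(k)>0\}$ that contains $e=(1,\dots,1)$.

\begin{lem}\label{cone}
On $\Gamma$ we have $\partial S_r/\partial k_i>0$ for all $i$. If $k\in\Gamma$, $k_i'\ge k_i$ for all $i$, and $S_r(k')=S_r(k)$, then $k'=k$.
\end{lem}

\begin{pf}
By Rolle's theorem, the polynomial
$$
S_r(k+\tau e)=\frac1{(n-r)!}\,\frac{d^{\,n-r}}{d\tau^{n-r}}\prod_{i=1}^n(k_i+\tau)
$$
has $r$ real roots. They depend continuously on $k$, and their sum is $-\frac rnS_1(k)$. For $k\in\Gamma$ none of them is zero, and for $k=e$ they all equal $-1$. So they are negative throughout $\Gamma$, and $S_1>0$ on $\Gamma$. In particular, $\Gamma$ contains no line parallel to a coordinate axis.

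Now $S_r$ is affine in $k_i$. If $\partial S_r/\partial k_i$ vanished at a point of $\Gamma$, then $S_r$ would be constant on the line through that point parallel to the $i$-th axis, and this line would lie in $\Gamma$. Hence $\partial S_r/\partial k_i$, which is positive at $e$, is positive on $\Gamma$.

For the last assertion, go from $k$ to $k'$ by raising one coordinate at a time. Each nontrivial step increases $S_r$ strictly, and therefore stays in $\Gamma$.
\end{pf}

\section{Rotational $H_r$-hypersurfaces in $\hyp^n\times\R$}

The vertical plane $V=\{x_2=\dots=x_n=0\}$ has the Euclidean metric $ds^2+dt^2$, and on it $s$ is the signed distance to the axis. A rotational hypersurface meets $V$ orthogonally, along its {\it generating curve}. Parametrize this curve by arc length, with $(\dot s,\dot t)=(\cos\theta,\sin\theta)$ and $N=(-\sin\theta,\cos\theta)$. The orbits are geodesic spheres of radius $|s|$ in the slices. So for $s\neq0$ the principal curvatures are $\dot\theta$ and, $n-1$ times, $\sin\theta\coth s$. Thus
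\begin{equation}\label{curv}
nH_r=(n-r)(\sin\theta\coth s)^r+r(\sin\theta\coth s)^{r-1}\,\dot\theta .
\end{equation}

Given a constant $H_r>0$, we define, for $s\in\R$,
\begin{equation}\label{defphi}
\varphi(s)=\sinh s\left(nH_r\int_0^1\frac{\tau^{n-1}\,d\tau}{(1+\tau^2\sinh^2s)^{r/2}}\right)^{1/r}.
\end{equation}
The substitution $\sinh\sigma=\tau\sinh s$ gives
\begin{equation}\label{first}
\varphi(s)^r\sinh^{n-r}s=nH_r\int_0^s\frac{\sinh^{n-1}\sigma}{\cosh^{r-1}\sigma}\,d\sigma ,
\end{equation}
and differentiation gives, for $s\ne0$,
\begin{equation}\label{odephi}
nH_r=(n-r)(\varphi\coth s)^r+r(\varphi\coth s)^{r-1}\varphi'.
\end{equation}

\begin{lem}\label{phi}
The function $\varphi$ is odd and analytic, and $\varphi'>0$. Its supremum $m$ is greater than $1$ if and only if $H_r>\frac{n-r}{n}$.
\end{lem}

\begin{pf}
By (\ref{defphi}), $\varphi$ is odd and analytic, and $\varphi'(0)=H_r^{1/r}$. For $s>0$,
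$$
\varphi(s)^r=nH_r\int_0^1\frac{\tau^{n-1}\,d\tau}{\bigl(\tau^2+1/\sinh^{2}s\bigr)^{r/2}} .
$$
The integrand has positive derivative in $s$ and tends to $\tau^{n-r-1}$ as $s\to\infty$. So $\varphi'>0$, and $m^r=\frac{nH_r}{n-r}$ if $r<n$, while $m=\infty$ if $r=n$.
\end{pf}

\begin{thm}\label{rotational}
Let $H_r>0$. Up to vertical translations and reflections in slices, exactly one connected, properly embedded, rotational $H_r$-hypersurface meets the axis. It is strictly convex, and
\begin{itemize}
\item[i)] if $H_r\le\frac{n-r}{n}$, it is an entire vertical graph;
\item[ii)] if $H_r>\frac{n-r}{n}$, it is a sphere $\Q_r$, symmetric with respect to a slice.
\end{itemize}
\end{thm}

\begin{pf}
{\it Existence.} On the largest interval around $\theta=0$ where $|\sin\theta|<m$, set
\begin{equation}\label{profile}
s(\theta)=\varphi^{-1}(\sin\theta),\qquad t(\theta)=\int_0^\theta\frac{\sin\alpha}{\varphi'(s(\alpha))}\,d\alpha .
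\end{equation}
This analytic curve has velocity $(\cos\theta,\sin\theta)/\varphi'(s)$. Parametrized by arc length, it therefore solves
\begin{equation}\label{system}
\dot s=\cos\theta,\qquad\dot t=\sin\theta,\qquad\dot\theta=\varphi'(s),\qquad s(0)=t(0)=\theta(0)=0 .
\end{equation}
Near $\theta=0$, $t$ is an even analytic function of $s$, so the generated hypersurface is smooth there. Its principal curvatures $\varphi'$ and $\varphi\coth s$ are positive, both being $\varphi'(0)$ on the axis. By (\ref{curv}) and (\ref{odephi}), its $r$-mean curvature is $H_r$.

If $m\le1$, then $s(\theta)$ has positive derivative and takes all real values, so we get an entire graph. If $m>1$, the curve is defined for all $\theta$. It meets the axis at $\theta=0$ and $\theta=\pi$, and in between $s>0$ and $t$ increases strictly. Moreover, $s(\pi-\theta)=s(\theta)$ and $t(\pi-\theta)=t(\pi)-t(\theta)$. So the arc $0\le\theta\le\pi$ generates a smooth embedded sphere, symmetric with respect to a slice.

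\smallskip

{\it Uniqueness.} Let $M$ be as in the statement, and let $p\in M$ lie on the axis. By symmetry, $T_pM$ is horizontal and the principal curvatures at $p$ have a common value $\kappa$, with $\kappa^r=H_r$. If $\kappa<0$, then $r$ is even and we reverse $N$. After a vertical translation, and a reflection if needed, $p=(o,0)$ and $N(p)=\partial_t$. The generating curve then starts at $p$ with $s=t=\theta=0$ and $\dot\theta=\kappa>0$.

Let $(0,L)$, $L\le\infty$, be the maximal interval of arc length on which $s>0$. By (\ref{curv}), the derivative of $\sin^r\theta\,\sinh^{n-r}s$ on this interval is
$$
nH_r\,\frac{\sinh^{n-1}s}{\cosh^{r-1}s}\;\dot s .
$$
Integrating from $p$ and using (\ref{first}), we get $\sin^r\theta=\varphi(s)^r>0$. Since $\sin\theta$ is positive at first, $\sin\theta=\varphi(s)>0$ on $(0,L)$. Comparing (\ref{curv}) with (\ref{odephi}) now gives $\dot\theta=\varphi'(s)$. So the curve solves the smooth system (\ref{system}), and it coincides with (\ref{profile}) as long as $s>0$. Thus $M$ contains the hypersurface constructed above. The latter is open and closed in $M$, so it equals $M$.
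\end{pf}

\begin{rem}
For $0\le\theta<\pi/2$ we have $dt/ds=\varphi/\sqrt{1-\varphi^2}$. By (\ref{first}), this is the integrand that defines the examples of \cite[Proposition 5.4]{E-SE}. So $\Q_r$ is the hypersurface given that name in \cite{E-SE}.
\end{rem}

\section{Alexandrov Theorem in $\hyp^n\times\R$}

In this section, $M$ is a compact connected embedded hypersurface of $\hyp^n\times\R$ with constant $H_r>0$. By the Jordan--Brouwer theorem, $M$ is the boundary of a bounded domain $\Omega$. Let $N$ be the inner normal.

At a lowest point of $M$, the domain $\Omega$ lies above a totally geodesic slice tangent to $M$, so all $k_i\ge0$ there. A change of orientation can only change the sign of $H_r$, so $H_r>0$ with respect to $N$. The segment from this value of $k$ to $e$ lies in $\{S_r>0\}$. Since $M$ is connected, it follows that
\begin{equation}\label{admissible}
k\in\Gamma\quad\mbox{at every point of }M.
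\end{equation}

The next lemma is the case we need of the tangency principle (compare \cite{F-S}).

\begin{lem}\label{tangency}
Let $(\xi,h)\in\R^n\times\R$ be local coordinates in $\hyp^n\times\R$. Let $h=u(\xi)$ and $h=v(\xi)$ be graphs defined near $\xi=0$ and oriented towards increasing $h$, with the same constant $H_r$ and with $k\in\Gamma$. Suppose that $w=u-v$ satisfies $w(0)=0$, $Dw(0)=0$, and $w\ge0$ for $\xi_1\ge0$. Then $w(\xi)=0$ for all small $\xi$ with $\xi_1\ge0$.
\end{lem}

\begin{pf}
The second fundamental form of the graph of $u$ is $\mu u_{ij}+\beta_{ij}$, where $\mu=\langle\partial_h,N\rangle>0$. Here $\mu$, $\beta_{ij}$ and the first fundamental form are smooth functions of $(\xi,u,Du)$. In particular, $S_r$ is a smooth function $F[u]=F(\xi,u,Du,D^2u)$.

The quadratic form $D^2w(0)$ is nonnegative on a half-space, hence everywhere. So the shape operators satisfy $A_u\ge A_v$ at $\xi=0$, and by the min-max principle so do their ordered eigenvalues. By Lemma \ref{cone} these eigenvalues are equal. Then $A_u-A_v$ is nonnegative and has trace zero, so $D^2w(0)=0$. Now write
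$$
0=F[u]-F[v]=\int_0^1\frac{d}{d\tau}F[v+\tau w]\,d\tau=a^{ij}w_{ij}+b^iw_i+cw .
$$
The coefficients are continuous. At $\xi=0$ all the functions $v+\tau w$ have the same 2-jet. Hence, in an orthonormal basis of principal directions, $(a^{ij}(0))$ is the diagonal matrix with entries $\mu\,\partial S_r/\partial k_i>0$. So the equation is uniformly elliptic near $0$, and the Maximum Principle applies.
\end{pf}

A {\it chord} is a connected component $(a,b)\times\{y\}$ of the intersection of $\Omega$ with a coordinate line $\R\times\{y\}$. Its endpoints lie on $M$. We set
$$
\lambda=\sup\Bigl\{\frac{a+b}2\;\Big|\;(a,b)\times\{y\}\mbox{ is a chord}\Bigr\}.
$$
If $(s,y)$ lies on the chord $(a,b)\times\{y\}$, then $a\le2\lambda-b<2\lambda-s$. Therefore
\begin{equation}\label{segment}
(s,y)\in\Omega\ \mbox{ and }\ s\ge\lambda\quad\Longrightarrow\quad[2\lambda-s,s]\times\{y\}\subset\Omega .
\end{equation}

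\begin{prop}\label{mirror}
$M$ is invariant under the reflection $(s,y)\mapsto(2\lambda-s,y)$.
\end{prop}

\begin{pf}
We mark reflected points and sets with a star. By (\ref{segment}),
\begin{equation}\label{inclusion}
\Omega\cap\{s\ge\lambda\}\subset\Omega^*.
\end{equation}
Let $Z$ be the set of points of $M\cap M^*$ at which the inner normals of $M$ and $M^*$ agree. It is closed, and $Z^*=Z$. A point $p\in M$ with $s(p)=\lambda$ belongs to $Z$ exactly when the reflection fixes $N(p)$, that is, when $\partial_s\in T_pM$.

\smallskip

{\it Claim 1: $Z$ is not empty.} Take chords whose midpoints $(a+b)/2$ tend to $\lambda$. Along a subsequence, their endpoints converge to points $p^*$ and $p$ of $M$, with $s(p)\ge\lambda$. So $p\in M\cap M^*$. If $s(p)>\lambda$, then $\Omega\subset\Omega^*$ near $p$ by (\ref{inclusion}), and the inner normals agree at $p$. If $s(p)=\lambda$, the chords shrink to $p$, so their direction $\partial_s$ is tangent to $M$ at $p$. In both cases $p\in Z$.

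\smallskip

{\it Claim 2: $M$ and $M^*$ coincide near each $p\in Z$.} Replacing $p$ by $p^*$ if needed, we assume that $s(p)\ge\lambda$. Choose coordinates $(\xi,h)$, affine in $(s,y)$ and centered at $p$, such that $T_pM=\{h=0\}$ and $dh(N)>0$ at $p$. Near $p$,
$$
\Omega=\{h>u(\xi)\},\qquad\Omega^*=\{h>v(\xi)\},
$$
and $w=u-v$ satisfies $w(0)=0$ and $Dw(0)=0$. The two graphs have the same $H_r$, and $k\in\Gamma$ on both by (\ref{admissible}).

If $s(p)>\lambda$, then $w\ge0$ near $0$ by (\ref{inclusion}). Lemma \ref{tangency}, applied with $\xi_1$ and with $-\xi_1$, gives $w=0$ near $0$.

If $s(p)=\lambda$, then $\partial_s\in T_pM$. So we can take $\xi_1=s-\lambda$, with $\xi_2,\dots,\xi_n,h$ depending only on $y$. The reflection becomes $\xi_1\mapsto-\xi_1$, and therefore $w$ is odd in $\xi_1$. By (\ref{inclusion}), $w\ge0$ for $\xi_1\ge0$. Lemma \ref{tangency} and oddness give $w=0$ near $0$.

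\smallskip

Thus $Z$ is nonempty, closed and open in $M$. Hence $M=Z\subset M^*$, and reflecting gives $M^*\subset M$.
\end{pf}

\begin{thm}[Alexandrov Theorem]\label{alexandrov}
Let $M$ be a compact connected embedded hypersurface of $\hyp^n\times\R$ with constant $r$-mean curvature $H_r>0$. Then $H_r>\frac{n-r}{n}$ and, up to horizontal and vertical translations, $M=\Q_r$.
\end{thm}

\begin{pf}
Let $x:M\to\hyp^n\subset\R^{n+1}$ be the projection. The vector $\int_Mx\,dA$ is future timelike, since the cone of such vectors is convex. After a horizontal translation of $M$, it is a positive multiple of $o$. The reflection of Proposition \ref{mirror} preserves $M$ and acts linearly on $x$, so it fixes $o$. Hence $\lambda=0$, and $M$ is invariant under $x_1\mapsto-x_1$. The same argument applies to the image of $M$ under any element of $O(n)$. So $M$ is invariant under all reflections in $O(n)$, and it is rotational.

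Then $\Omega$ is also invariant under $O(n)$, so it contains a point of $V$ with $s\ge0$. By (\ref{segment}) with $\lambda=0$, it contains a point of the axis. Since $\Omega$ is bounded, the axis meets $M$, and Theorem \ref{rotational} applies. As $M$ is compact, we are in case ii). The reflection of $\Q_r$ in a slice is a vertical translate of $\Q_r$, so $M$ is a translate of $\Q_r$.
\end{pf}

\end{document}
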